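\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\M{\mathfrak{M}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Taubes' theorem for Maxwell-Chern-Simons vortices]{The sharp range of Taubes' uniqueness theorem for Maxwell-Chern-Simons vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Taubes, a self-dual Abelian-Higgs vortex is determined by the zeros of its Higgs field. We find how far this theorem survives in the Maxwell-Chern-Simons (MCS) model of [Lee, Lee, Min (1990)]. Let $\kappa$ be the dimensionless Chern-Simons coupling and $\M$ the vortex number. We prove that for large $\M$ there is a sharp transition at $\kappa\M=c_*$. Below it, every configuration of vortex points in the plane carries exactly one topological solution, and this solution is nondegenerate. Above it, some configurations carry several. The constant $c_*\in(2.4,3.8)$ is the value of a shape optimization problem for Schr\"odinger operators. We also give an explicit uniqueness condition valid for every $\M$, and we show that the same threshold governs periodic vortices of topological type. The proofs rest on an isoperimetric bound for the electric potential and on the homogenization of vortex lattices at the Bradlow density.
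\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The self-dual Abelian-Higgs (AH) model describes electrically neutral vortices in a superconductor. Its basic result is due to Taubes \cite{Ta,JT}: any $\M$ points in the plane are the zeros of the Higgs field of exactly one vortex solution, up to gauge. Thus the moduli space of vortices is the space of unordered $\M$-tuples of points. Charged vortices appear in the self-dual Chern-Simons (CS) model of Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}, which has no Maxwell term. Lee, Lee and Min \cite{LLM} joined the two theories in the self-dual Maxwell-Chern-Simons (MCS) model. The (AH) and (CS) limits of this model were justified in \cite{ChK,RT,R}. Ao, Kwon and Lee \cite{AKL} made the (CS) limit uniform in the parameters and constructed concentrating periodic vortices, with a view to the stability and multiplicity of solutions.

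In this article we ask for which couplings Taubes' theorem remains true in the (MCS) model. The self-dual equations reduce to the system (see \cite{ChK,RT,AKL})
\begin{equation}\label{orig}
\left\{\begin{array}{l}
\Delta u=\lambda\mu e^u-\mu N+4\pi\sum_{i=1}^{\M}\delta_{p_i},\\
\Delta N=\mu(\mu+\lambda e^u)N-\lambda\mu(\mu+\lambda)e^u.
\end{array}\right.
\end{equation}
Here $e^u$ is the squared modulus of the Higgs field, $N$ is twice the neutral scalar field, $\mu>0$ is the Chern-Simons mass, and $\lambda=2q^2/\mu$, where $q$ is the electric charge. The vortex points $p_1,\dots,p_\M$ are repeated according to multiplicity. We call $P=\{p_i\}$ a configuration and write $\nu_P=\sum_i\delta_{p_i}$. Let us take $(\lambda\mu)^{-1/2}$ as the unit of length and set
\[
A=1-\frac N\lambda,\qquad \kappa=\sqrt{\frac\mu\lambda}=\frac{\mu}{\sqrt2\,q}.
\]
The function $A$ is a multiple of the electric potential, and \eqref{orig} becomes
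\begin{equation}\label{main}
\left\{\begin{array}{l}
\Delta u=e^u-1+A+4\pi\nu_P,\\
\Delta A=(e^u+\kappa^2)A-\kappa^2(1-e^u).
\end{array}\right.
\end{equation}
The (AH) and (CS) limits are $\kappa\to0$ and $\kappa\to\infty$. A solution of \eqref{main} in $\R^2$ is called \emph{topological} if $u,A\to0$ at infinity.

Chae and Kim \cite{ChK} proved that a topological solution exists for every $P$ and $\kappa$. Much less is known about uniqueness. Chen and Chern \cite{CC} obtained it when the Chern-Simons mass is sufficiently large and the charge is sufficiently small or large. For the (CS) equation, Choe \cite{C} obtained it for vortex points that are very close together or very far apart, and the periodic case was studied in \cite{C,T,HL}. On a compact surface, Flood and Speight \cite{FS} showed by the implicit function theorem that each (AH) vortex has a locally unique continuation to small $\kappa$. They point out that the persistence of the (AH) moduli space is a key assumption in the moduli space approximations of (MCS) vortex dynamics. These results do not locate the boundary of the uniqueness range, or decide whether it has one.

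To state our answer we introduce a constant. Let $D\subset\R^2$ be a bounded open set and $0\le V\in L^\infty(D)$. Denote by $G_{D,V}$ the inverse of $-\Delta+V$ with Dirichlet condition on $\partial D$, and put
\begin{equation}\label{cstar}
\Lambda(D,V)=\sup_{\|f\|_{L^2(D)}=1}\int_D V\,(G_{D,V}1)\,(G_{D,V}f)^2,\qquad
c_*=\inf_{D,V}\frac{|D|}{4\pi\sqrt{\Lambda(D,V)}}.
\end{equation}
Lemma \ref{bounds} below gives $2.4<c_*<3.8$. Our main result is the following.

\begin{theorem}\label{thm1}
For every $\e>0$ there is $\M_\e$ such that the following holds for all $\M\ge\M_\e$ and all $\kappa>0$.

(i) If $\kappa\M\le c_*-\e$, then \eqref{main} has exactly one topological solution for every configuration of $\M$ points.

(ii) If $\kappa\M\ge c_*+\e$, then \eqref{main} has at least two topological solutions for some configuration of $\M$ distinct points.
\end{theorem}

Each half follows from a more precise statement. We call a solution \emph{nondegenerate} if the linearization of \eqref{main} at it has no bounded solution other than zero.

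\begin{theorem}\label{thm2}
Let $P$ be any configuration of $\M\ge1$ points in $\R^2$.

(i) If $\kappa^2(1+\sqrt\M)^4<1+\kappa^2$, then \eqref{main} has exactly one topological solution.

(ii) The same is true, and the solution is nondegenerate, if
\begin{equation}\label{cond}
\kappa\,(\M+100\,\M^{3/4})\le c_*.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
For every $\e>0$ there is $\M_\e$ with the following property. Let $\kappa>0$ and $\M_1=\max\{\M_\e,(c_*+\e)/\kappa\}$. Then for every $\M$ there is a configuration of $\M$ distinct points for which \eqref{main} has at least $2^{\lfloor\M/\M_1\rfloor}$ topological solutions.
\end{theorem}

So the (AH) limit is not uniform in the vortex number. However small $\kappa$ is, the zeros of the Higgs field stop determining the vortex once there are about $c_*/\kappa$ of them.

Next we consider \eqref{orig} on a flat two torus $\Omega$, which is the setting of \cite{RT,AKL}. We fix $\kappa$ and $\M$, let $\lambda\to\infty$ with $\mu=\kappa^2\lambda$, and allow the vortex points to depend on $\lambda$. A family of solutions is called topological if $(u,N/\lambda)\to(0,1)$ a.e. in $\Omega$.

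\begin{theorem}\label{thm4}
(i) If \eqref{cond} holds, then any two topological families with the same vortex points coincide for large $\lambda$.

(ii) Let $\M_1$ be as in Theorem \ref{thm3}. For a suitable choice of the vortex points there are $2^{\lfloor\M/\M_1\rfloor}$ topological families, which are pairwise distinct for all large $\lambda$.
\end{theorem}

Let us explain where $c_*$ comes from. In the (AH) model each vortex needs an area $4\pi$, by Bradlow's bound \cite{Br}. Suppose that the vortices fill a large region $RD$ with density $(1-R^{-2}E)/4\pi$, where $E$ is a function of $y=x/R$. Then $e^u\approx R^{-2}e^{v(y)}$ on average and $A\approx R^{-2}a(y)$, where formally
\begin{equation}\label{limit}
-\Delta v+e^v+a=E,\qquad -\Delta a+e^va=K,\qquad K=\kappa^2R^4 .
\end{equation}
A displacement of the vortices by $O(R^{-1})$ changes $E$ at will, so $V=e^v$ can be any potential. The solution of \eqref{limit} loses stability when $K\Lambda(D,V)=1$. Since $4\pi\M\approx R^2|D|$, this first happens at $\kappa\M=c_*$. The main work is to show that no configuration, however irregular, loses stability earlier, and that every unstable solution of \eqref{limit} gives rise to two exact solutions of \eqref{main}.

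\begin{remark}
We do not know $c_*$ in closed form, or whether a disc is optimal in \eqref{cstar}. Our results also leave open the case of few vortices and large $\kappa$.
\end{remark}

The paper has four more sections. Section \ref{sec2} collects the maximum principle tools. Section \ref{sec3} contains the a priori estimate and the proof of Theorem \ref{thm2}. In Section \ref{sec4} we construct multiple solutions and prove Theorems \ref{thm3} and \ref{thm1}. Section \ref{sec5} treats the torus.

\section{Preliminaries}\label{sec2}

Throughout, $k=1+\kappa^2$, $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$, and $I_0$ is the modified Bessel function. We recall that $\Delta I_0(|x|)=I_0(|x|)$ and $0\le I_0'\le I_0$. For a solution of \eqref{main}, the functions $e^u$ and $A$ are smooth, and so is $u$ after its logarithmic singularities are subtracted.

\begin{lemma}\label{bounds}
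We have $j_0\le c_*<3.8$. The infimum in \eqref{cstar} does not change if $D$ is required to be smooth and connected and $V$ to be smooth and positive on $\overline D$.
\end{lemma}

\begin{proof}
Talenti's inequality \cite{Tal} gives $G_{D,V}1\le G_{D,0}1\le|D|/4\pi$. Let $\|f\|_2=1$ and $\phi=G_{D,V}f$. By the Faber-Krahn inequality,
\[
\int_DV\phi^2=\int_D(\phi f-|\nabla\phi|^2)\le\|\phi\|_2-\frac{\pi j_0^2}{|D|}\|\phi\|_2^2\le\frac{|D|}{4\pi j_0^2}.
\]
Hence $c_*\ge j_0$. Now let $D$ be the unit disc, $V=5/2$, and $f$ the normalized multiple of $J_0(j_0|y|)$. Then $G_{D,V}1\ge\frac2{13}(1-|y|^2)$ and $\int(1-|y|^2)f^2=\frac23(1+j_0^{-2})$. Therefore
\[
\Lambda(D,V)\ge\frac{10}{39}\,\frac{1+j_0^{-2}}{(j_0^2+5/2)^2}>0.00438,
\]
which gives $c_*<3.8$.

Finally, given $(D,V)$, take smooth open sets $D_j\uparrow D$ and uniformly bounded smooth positive functions $V_j\to V$ a.e. Then $G_{D_j,V_j}f\to G_{D,V}f$ weakly in $H^1_0(D)$, so $\liminf\Lambda(D_j,V_j)\ge\Lambda(D,V)$ by Fatou's lemma. Moreover, $\Lambda(D_j,V_j)$ is the maximum of the corresponding numbers over the components of $D_j$.
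\end{proof}

The next inequalities go back to \cite[Proposition 1]{ChK} and \cite[Lemma 2.1]{RT}.

\begin{lemma}\label{signs}
Every topological solution in $\R^2$, and every solution on a torus, satisfies
\[
u\le0,\qquad 0\le A\le1,\qquad B:=1-A-e^u\ge0.
\]
\end{lemma}

\begin{proof}
The function $n=1-A$ solves $-\Delta n+(e^u+\kappa^2)n=ke^u$, so $n\ge0$. Suppose $S=\sup u>0$. At a maximum point of $u$ we get $e^S\le n$. Then $n$ attains a maximum larger than $1$, and there $n\le ke^S/(e^S+\kappa^2)<e^S$, a contradiction. Hence $u\le0$, and then $A\ge0$ by the second equation. Finally,
\[
-\Delta B+(e^u+\kappa^2)B=e^u(A+|\nabla u|^2)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{decay}
Let $(u,A)$ solve \eqref{main} in $B_r(x_0)$, with $\eta\le e^u\le1$ for some $\eta>0$ and $0\le A\le1$. Then $|u(x_0)|+A(x_0)\le Ce^{-\gamma r}$, where $C,\gamma>0$ depend only on $\eta$ and an upper bound for $\kappa$.
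\end{lemma}

\begin{proof}
The bounded function $Z=A-(\kappa^2+\frac\eta2)u\ge0$ satisfies
\[
\Delta Z=\Big(e^u-\frac\eta2\Big)A+\frac\eta2(1-e^u)\ge\frac\eta2A+\frac{\eta^2}2|u|\ge\gamma_0^2Z
\]
for some $\gamma_0>0$. We compare it with a multiple of $I_0(\gamma_0|x-x_0|)$.
\end{proof}

In particular, topological solutions and their derivatives decay exponentially. Integrating the first equation of \eqref{main}, we obtain, in the plane and on a torus,
\begin{equation}\label{flux}
\int B=4\pi\M.
\end{equation}

We now set up the monotone scheme, in the spirit of \cite{CaY,ChK}. Here $P$ may be infinite, provided that the number of its points in a unit disc is bounded. We consider pairs $z=(u,A)$ on $\R^2$ such that $u\le0$ is uniformly locally integrable and $0\le A\le1$. We write $(u,A)\preceq(u',A')$ if $u\le u'$ and $A\ge A'$. Such a pair is a \emph{subsolution} for $P$ if
\begin{equation}\label{sub}
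\Delta u\ge e^u-1+A+4\pi\nu_P,\qquad \Delta A\le(e^u+\kappa^2)A-\kappa^2(1-e^u)
\end{equation}
in the sense of distributions. It is a \emph{supersolution} if both inequalities are reversed. The pair $(0,0)$ is a supersolution, and a subsolution for $P$ is one for every subset of $P$.

The first right hand side in \eqref{sub} increases with $A$, and the second increases with $u$. Hence, by Kato's inequality \cite{Ka}, the maximum $z\vee z'=(\max\{u,u'\},\min\{A,A'\})$ of two subsolutions is a subsolution. Likewise the minimum $z\wedge z'$ of two supersolutions is a supersolution.

\begin{lemma}\label{iter}
Let $\underline z\preceq\overline z$ be a subsolution and a supersolution. Then there is a solution $z\preceq\overline z$ of \eqref{main} which lies above every subsolution below $\overline z$. If $P$ and $\overline z$ are periodic with respect to a lattice, then so is $z$.
\end{lemma}

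\begin{proof}
Define $\Phi(u,A)=(\tilde u,\tilde A)$ by
\[
(-\Delta+1)\tilde u=u-e^u+1-A-4\pi\nu_P,\qquad(-\Delta+k)\tilde A=(1-e^u)(A+\kappa^2),
\]
inverting the operators by convolution with their positive kernels. The map $\Phi$ preserves our class of pairs and the order $\preceq$. It moves subsolutions up and supersolutions down. Thus $\Phi^j(\overline z)$ decreases and stays above every subsolution below $\overline z$. By dominated convergence its limit is a fixed point of $\Phi$.
\end{proof}

Fix $\zeta\in C^\infty(\R^2\setminus\{0\})$ with $\zeta\le0$, $\zeta=\ln|x|^2$ for $|x|\le\frac12$, and $\zeta=0$ for $|x|\ge1$. Put
\[
\zeta_{P,L}(x)=\sum_{p\in P}\zeta\Big(\frac{x-p}L\Big),\qquad\Delta\zeta_{P,L}=4\pi\nu_P+r_{P,L}.
\]
The remainder $r_{P,L}$ is supported in the annuli $L/2\le|x-p|\le L$. If $P$ has $\M$ points, then $|r_{P,L}|\le C\M L^{-2}$.

\begin{lemma}\label{low}
Let $c,\delta>0$ satisfy $(1+\delta)^2e^{-c}+\kappa^2\delta\le1$, and let $u=-c+\zeta_{P,L}$. If $r_{P,L}\ge-\delta e^u$, then
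\[
z_{P,L}=(u,\,1-(1+\delta)e^u)
\]
is a subsolution for $P$. For finite $P$ the hypothesis holds for all large $L$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{sub} is the hypothesis. With $A=1-(1+\delta)e^u$ we have
\[
\Delta A\le(1+\delta)\delta e^{2u}\le e^u\big(1-\kappa^2\delta-(1+\delta)e^u\big)=(e^u+\kappa^2)A-\kappa^2(1-e^u).
\]
If $P$ is finite and $L\ge4\operatorname{diam}P$, then $u\ge-c-C\M$ on the support of $r_{P,L}$. This proves the last assertion.
\end{proof}

Lemmas \ref{decay}--\ref{low} with $\overline z=(0,0)$ recover the existence of a topological solution for every finite $P$.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{The a priori estimate}
The next estimate holds for all $\kappa$ and does not depend on the positions of the vortices. Its proof adapts the level set method of Talenti \cite{Tal}.

\begin{lemma}\label{apriori}
Let $(u,A)$ be a topological solution and $D=\{A>\kappa^2\sqrt\M\}$. Then
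\begin{equation}\label{key}
\max A\le\kappa^2(\M+2\sqrt\M),\qquad\int_D(1-A)\le4\pi(\M+\sqrt\M).
\end{equation}
The same holds for a solution on a torus, provided that all smooth sets $F$ with $|F|\le|D|$ satisfy $|\partial F|^2\ge4\pi|F|$.
\end{lemma}

\begin{proof}
Let $m=\max A$ and $t_0=\kappa^2\sqrt\M$. We may assume $m>t_0$. The second equation of \eqref{main} reads $-\Delta A+e^uA=\kappa^2B$. For a regular value $t\in(t_0,m)$, we integrate it over $F_t=\{A>t\}$:
\begin{equation}\label{level}
\int_{\partial F_t}|\nabla A|+\int_{F_t}e^uA=\kappa^2\int_{F_t}B.
\end{equation}
By \eqref{flux} and $B\ge0$, this gives $t\int_{F_t}e^u\le4\pi\kappa^2\M$. Since $1-A=B+e^u$, we get $\int_{F_t}(1-A)\le4\pi\M(1+\kappa^2/t)$. Letting $t\downarrow t_0$ proves the second inequality in \eqref{key}.

As $B\le1-t$ in $F_t$, the identity \eqref{level} also gives $\int_{\partial F_t}|\nabla A|\le\kappa^2(1-t)|F_t|$. By the isoperimetric and Cauchy-Schwarz inequalities,
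\[
4\pi|F_t|\le|\partial F_t|^2\le\kappa^2(1-t)|F_t|\int_{\partial F_t}\frac1{|\nabla A|}.
\]
Sard's theorem and the coarea formula now yield
\[
4\pi(\M+\sqrt\M)\ge\int_D(1-A)\ge\int_{t_0}^m(1-t)\int_{\partial F_t}\frac1{|\nabla A|}\,dt\ge\frac{4\pi(m-t_0)}{\kappa^2}.\qedhere
\]
\end{proof}

For a topological solution we set
\[
V=e^u,\qquad H=-\Delta+V,\qquad T=1+\frac A{\kappa^2},\qquad s=1+\sqrt\M.
\]
Then \eqref{main} and \eqref{key} give
\begin{equation}\label{T}
HT=1-A,\qquad(H+\kappa^2)T=k,\qquad1\le T\le s^2,\qquad D=\{T>s\}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm2}-(i).}
Let $(u_1,A_1)$ and $(u_2,A_2)$ be topological solutions, and put $\phi=u_1-u_2$, $\psi=A_2-A_1$. These functions are smooth, decay exponentially, and satisfy
\begin{equation}\label{diff}
-\Delta\phi+(e^{u_1}-e^{u_2})=\psi,\qquad(H_1+\kappa^2)\psi=\kappa^2T_2\,(e^{u_1}-e^{u_2}).
\end{equation}
Kato's inequality gives
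\[
-\Delta|\phi|+|e^{u_1}-e^{u_2}|\le|\psi|,\qquad(H_1+\kappa^2)|\psi|\le\kappa^2T_2\,|e^{u_1}-e^{u_2}|.
\]
We test the first inequality with $1$ and the second with $T_1$. By \eqref{T},
\[
\int|e^{u_1}-e^{u_2}|\le\int|\psi|\le\frac{\kappa^2}k\int T_1T_2\,|e^{u_1}-e^{u_2}|\le\frac{\kappa^2s^4}k\int|e^{u_1}-e^{u_2}|.
\]
Since $\kappa^2s^4<k$, the two solutions coincide. \qed

\subsection{The linearized problem}
From now on we assume \eqref{cond}. Then $\kappa\M\le4$ and $\kappa\le\M^{-3/4}/25$. Hence Lemma \ref{apriori} gives
\begin{equation}\label{small}
\max A\le3\kappa^2\M\le\tfrac12\M^{-3/4}\le\tfrac12,\qquad|D|\le4\pi(\M+3\sqrt\M).
\end{equation}
The operator $H$ is invertible on $L^2(\R^2)$, because $V\ge0$ and $V\to1$ at infinity. Its inverse $G$ has a positive symmetric kernel, and $GV=1$. The following lemma connects an arbitrary configuration with the problem \eqref{cstar}.

\begin{lemma}\label{spectral}
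If $\|f\|_{L^2(\R^2)}=1$, then $\kappa^2\int TV(Gf)^2<1$.
\end{lemma}

\begin{proof}
Write $G=G_D+G'$, where $G_D=G_{D,V}$ is extended by zero outside $D$. The kernels of $G_D$ and $G'$ are symmetric, nonnegative, and bounded by that of $G$. So if $\mathcal K$ is either operator, then $\mathcal KV\le1$, and by the Cauchy-Schwarz inequality
\begin{equation}\label{schur}
\int V(\mathcal Kf)^2\le\int V\,(\mathcal K1)\,\mathcal K(f^2)\le\|\mathcal K1\|_\infty\int f^2\,\mathcal KV\le\|\mathcal K1\|_\infty.
\end{equation}

Since $HT\ge\frac12$, we have $G_D1\le G1\le2T\le2s^2$. Outside $D$ we have $G'1=G1\le2s$, and inside $D$ we have $H(G'1)=0$. Thus $G'1\le2s$ everywhere. Furthermore, $H(T-s)\le1$ in $D$ and $T=s$ on $\partial D$, so $T\le G_D1+s$. Using \eqref{schur} twice, we obtain
\[
\int TV(G_Df)^2\le\Lambda(D,V)+2s^3,\qquad\int TV(G'f)^2\le2s^3.
\]
By the definition of $c_*$, \eqref{small} and $s\le2\sqrt\M$,
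\[
\Big(\int TV(Gf)^2\Big)^{1/2}\le\frac{|D|}{4\pi c_*}+2\sqrt2\,s^{3/2}\le\frac{\M+3\sqrt\M}{c_*}+8\M^{3/4}<\frac{\M+100\M^{3/4}}{c_*}\le\frac1\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{nondeg}
Under \eqref{cond}, every topological solution is nondegenerate.
\end{lemma}

\begin{proof}
With $\phi$ and $-\psi$ denoting the variations of $u$ and $A$, the linearized system is
\begin{equation}\label{lin}
H\phi=\psi,\qquad(H+\kappa^2)\psi=\kappa^2TV\phi.
\end{equation}
Let $(\phi,\psi)$ be a bounded solution. By Kato's inequality, $Z=|\psi|+(\kappa^2+\frac12)|\phi|$ satisfies
\begin{equation}\label{Z}
\Delta Z\ge(V-\tfrac12)|\psi|+V(\tfrac12-A)|\phi|.
\end{equation}
For large $|x|$ the right hand side is at least a positive multiple of $Z$. So $Z$ decays exponentially, as in Lemma \ref{decay}. Multiplying the second equation in \eqref{lin} by $\phi=G\psi$, we get
\[
\int\psi^2+\kappa^2\int\phi H\phi=\kappa^2\int TV(G\psi)^2.
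\]
Lemma \ref{spectral} forces $\psi=0$, and then $\phi=0$.
\end{proof}

\begin{lemma}\label{compact}
Let $\kappa\le4$, and let $(u,A)$ be a solution with $A\le\frac12$, either topological in $\R^2$ or defined on a torus whose injectivity radius is large in terms of $\M$. There are $L,C,\gamma>0$, depending only on $\M$, such that
\[
\|u-\zeta_{P,1}\|_{C^{1,1/2}}+\|A\|_{C^{1,1/2}}\le C,\qquad|u|+A\le Ce^{-\gamma\dist(x,P)}\ \ \text{if }\dist(x,P)\ge L.
\]
\end{lemma}

\begin{proof}
Choose $L\ge1$ with $|r_{P,L}|\le\frac14$, and let $w=u+\ln4-\zeta_{P,L}$. At a negative minimum of $w$ we would have $e^u<\frac14$ and
\[
\Delta w=e^u-1+A-r_{P,L}<0,
\]
which is impossible. Hence $w\ge0$, so $e^u\ge\frac14$ where $\dist(x,P)\ge L$. Lemma \ref{decay} gives the decay. The components of $\{\dist(x,P)<L\}$ have diameter at most $2L\M$, and $\Delta(u-\zeta_{P,1})$ and $\Delta A$ are bounded. The first bound follows from the maximum principle and elliptic estimates.
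\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm2}.}
Fix $P$, and let $\kappa_0$ satisfy \eqref{cond}. Choose $\kappa_1\in(0,\kappa_0)$ to which part (i) applies. Every $\kappa\in[\kappa_1,\kappa_0]$ satisfies \eqref{cond}.

In the unknowns $(u-\zeta_{P,1},A)$, the topological solutions are the zeros of a $C^1$ map from $H^2(\R^2)^2$ to $L^2(\R^2)^2$, which depends smoothly on $\kappa$. The derivative at a zero is a compact perturbation of the operator obtained from \eqref{lin} by putting $V=T=1$. That operator is invertible, because its symbol has determinant $(1+|\xi|^2)(k+|\xi|^2)-\kappa^2\ge1$. So the derivative is Fredholm of index zero, and it is invertible by Lemma \ref{nondeg}.

By \eqref{small} and Lemma \ref{compact}, the set of all zeros with $\kappa\in[\kappa_1,\kappa_0]$ is compact. The implicit function theorem shows that the number of topological solutions is constant on $[\kappa_1,\kappa_0]$. It equals one at $\kappa_1$. \qed

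\section{Proof of Theorems \ref{thm3} and \ref{thm1}}\label{sec4}

\subsection{Bistable sets}
We look for a subsolution and a local supersolution that are in the wrong order at some point.

\begin{definition}\label{bist}
A finite set $P_0$ of distinct points is \emph{bistable} for $\kappa$ if there exist bounded open sets $O\Subset O'$, a point $x_0\in O\setminus P_0$, a subsolution $\underline z=(\underline u,\underline A)$ for $P_0$, and a pair $\hat z=(\hat u,\hat A)$ defined near $\overline O$, with the following properties.

(B1) The functions $\hat u-\zeta_{P_0,1}$ and $\hat A$ are smooth, and $\hat A<1$. The pair $\hat z$ satisfies the reverse of the first inequality in \eqref{sub} in $O$, and the reverse of the second in $O\cap\{\hat A>0\}$, with $P=P_0$.

(B2) Every solution of \eqref{main} in $O'$ with $P=P_0$, $u\le0$ and $A\ge0$ satisfies $\hat u-u>0$ and $\hat A<A$ on $\partial O$.

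(B3) We have $\sup\underline u<0$ and $\inf\underline A>0$. Moreover, $\underline u$ is continuous near $x_0$ and $\hat u(x_0)<\underline u(x_0)$.
\end{definition}

\begin{proposition}\label{glue}
Let $P_0$ be bistable. There is $\varrho>0$ with the following property. Let $\mathcal T,\mathcal T'\subset\R^2$ be disjoint sets such that distinct points of $\mathcal T\cup\mathcal T'$ are at distance at least $3\varrho$, and let $P=(P_0+\mathcal T)\cup\mathcal T'$. Then for each $S\subset\mathcal T$ there is a solution $z_S=(u_S,A_S)$ of \eqref{main}, and different sets $S$ give different solutions. These solutions satisfy
\[
|u_S|+A_S\le Ce^{-\gamma\dist(x,\mathcal T\cup\mathcal T')}\quad\text{if }\dist(x,\mathcal T\cup\mathcal T')\ge2\varrho,
\]
with $C,\gamma>0$ independent of $\mathcal T,\mathcal T',S$. If these three sets are periodic with respect to a lattice, then so is $z_S$.
\end{proposition}

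\begin{proof}
Let $c=\min\{-\sup\underline u,\inf\underline A\}$, and take $\delta$ as in Lemma \ref{low}. The constant pair $z_c=(-c,1-(1+\delta)e^{-c})$ satisfies $\underline z\preceq z_c$. For large $L$, the pairs
\[
z^-=z_{P_0,L},\qquad z^+=z^-\vee\underline z
\]
are subsolutions for $P_0$, and $z^0=z_{\{0\},L}$ is a subsolution for $\{0\}$. As $L\to\infty$, we have $\zeta_{P_0,L}-\zeta_{P_0,1}\to-\infty$ uniformly on $\overline O$, and the second component of $z^-$ tends to $1$ there. So we can fix $L$ with $z^-\preceq\hat z$ on $\overline O$. Choose $\varrho$ such that $O'\subset B_\varrho(0)$ and $z^\pm=z^0=z_c$ outside $B_\varrho(0)$.

Define $\underline z_S$ in $B_\varrho(t)$ as the translate by $t$ of $z^-$, $z^+$ or $z^0$, according as $t\in S$, $t\in\mathcal T\setminus S$ or $t\in\mathcal T'$. Put $\underline z_S=z_c$ elsewhere. This is a subsolution for $P$. Let $z^*=(u^*,A^*)\succeq\underline z_S$ be the solution given by Lemma \ref{iter} with $\overline z=(0,0)$. Set
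\[
\overline z_S=z^*\wedge\hat z(\cdot-t)\ \ \text{in }O+t\ \text{ for }t\in S,\qquad\overline z_S=z^*\ \ \text{elsewhere}.
\]
By (B2), $\overline z_S=z^*$ near each $\partial O+t$. By (B1) and Kato's inequality, $\overline z_S$ is a supersolution. Note that the second inequality for $\hat z$ is needed only where $\hat A>A^*\ge0$.

Since $\underline z_S\preceq\overline z_S$, Lemma \ref{iter} gives a solution $z_S$ between them. It satisfies
\[
u_S(x_0+t)\le\hat u(x_0)\ \ \text{for }t\in S,\qquad u_S(x_0+t)\ge\underline u(x_0)\ \ \text{for }t\in\mathcal T\setminus S.
\]
By (B3), $z_S$ determines $S$. The decay follows from Lemma \ref{decay}, because $u_S\ge-c$ outside the discs $B_\varrho(t)$. The periodicity follows from Lemma \ref{iter}.
\end{proof}

\subsection{Bistable sets at the threshold}

\begin{proposition}\label{sharp}
For every $\e>0$ there is $\kappa_0>0$ such that for each $\kappa\le\kappa_0$ there is a bistable set with at most $(c_*+\e)/\kappa$ points.
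\end{proposition}

\begin{proof}
Write $D_t=\{y:\dist(y,D)<t\}$. By Lemma \ref{bounds}, we can fix a smooth connected $D$, a positive $V\in C^\infty(\overline D)$, a number $K$, and a small $t>0$ such that
\begin{equation}\label{choice}
K\Lambda>1,\qquad\frac{\sqrt K\,|D_{2t}|}{4\pi}<c_*+\e,\qquad\text{where }\Lambda=\Lambda(D,V).
\end{equation}
The number $t$ is so small that the sets $D_{t'}$, $0<t'\le2t$, are smooth. In Steps 1 and 2 we construct barriers for the limit system \eqref{limit}. In Steps 3--5 we transfer them to \eqref{main}.

\medskip\noindent\textbf{Step 1.} We claim that there are $\xi,\underline a,\overline a\in C^\infty(\overline D)$ such that, on $\overline D$,
\begin{align}
-\Delta\xi+V(e^\xi-1)+\overline a-\underline a&>0,\label{I1}\\
-\Delta\underline a+V\underline a&>K,\label{I2}\\
-\Delta\overline a+Ve^\xi\,\overline a&<K.\label{I3}
\end{align}
In addition, $\underline a>0$ on $\overline D$, $\xi>0>\overline a$ on $\partial D$, and $\xi<0$ somewhere in $D$.

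Let $a_0=G_{D,V}1$. The number $\Lambda$ is the largest eigenvalue of the compact symmetric operator $G_{D,V}(a_0V)G_{D,V}$, whose kernel is positive. Hence there are $\phi,\psi\in C^\infty(\overline D)$, positive in $D$ and zero on $\partial D$, with
\[
(-\Delta+V)\phi=\psi,\qquad(-\Delta+V)\psi=\Lambda^{-1}a_0V\phi.
\]
Put $a_1=Ka_0+\tau\psi$. Since $K\Lambda>1$, we can fix $\tau>0$ so small that
\[
J:=-\Delta a_1+Ve^{-\tau\phi}a_1-K\le a_0V\big(\Lambda^{-1}\tau\phi-K(1-e^{-\tau\phi})\big)<0\quad\text{in }D.
\]
With $\theta=\frac13\min V$ and a small constant $\eta>0$, we set
\[
\xi=\eta-\tau\phi,\qquad\underline a=Ka_0+\theta\eta,\qquad\overline a=a_1-\theta\eta.
\]
The sign conditions and \eqref{I2} are clear. The left hand side of \eqref{I1} equals
\[
V(e^\xi-1+\tau\phi)-2\theta\eta\ge(V-2\theta)\eta>0.
\]
Finally,
\[
-\Delta\overline a+Ve^\xi\,\overline a-K=J+Ve^{-\tau\phi}\big((e^\eta-1)a_1-\theta\eta e^\eta\big).
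\]
Where $a_1\le\theta$, the last term is negative and $J\le0$. The set $\{a_1\ge\theta\}$ is compact in $D$, so the sum is negative there too if $\eta$ is small. This proves \eqref{I3}.

\medskip\noindent\textbf{Step 2.} We extend these functions smoothly as follows.
\begin{itemize}
\item $V$ and $\underline a$ are positive on $\R^2$ and constant outside a compact set.
\item $\overline a$ is defined on $\overline{D_t}$ and is negative outside $D$.
\item $\xi$ is defined on $D_t$, is positive outside $D$, and equals $-2\ln\dist(y,\partial D_t)$ near $\partial D_t$.
\end{itemize}
By continuity, \eqref{I1} and \eqref{I2} hold in a neighborhood $U\Subset D_t$ of $\overline D$. Now we add to $V$ a large multiple of a smooth nonnegative function which vanishes on $\overline D$ and equals $1$ outside $U$. This can only improve \eqref{I1} and \eqref{I2}. Since $|\Delta\xi|+1\le C(e^\xi-1)$ on $D_t\setminus D$, it makes \eqref{I1} true on $D_t$ and \eqref{I2} true on $\R^2$. So there is $\delta>0$ such that \eqref{I1} on $D_t$, \eqref{I2} on $\R^2$, and \eqref{I3} on $\overline D$ all hold with a margin of $4\delta$.

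Let $\underline v=\ln V$ and $\overline v=\underline v+\xi$. The function $E_0=-\Delta\underline v+e^{\underline v}+\underline a$ equals a constant $e_0$ outside a compact set. Choose $\beta\in C_c^\infty(\R^2)$ with $|\beta|\le\delta$ and $\int\beta=-\int(E_0-e_0)$. Put $E=E_0+2\delta+\beta$ and $E_\infty=e_0+2\delta$. Then $E-E_\infty$ has compact support and zero integral. Hence
\[
E=E_\infty+\operatorname{div}X\quad\text{for some }X\in C_c^\infty(\R^2;\R^2).
\]
Moreover,
\begin{equation}\label{strict}
-\Delta\underline v+e^{\underline v}+\underline a\le E-\delta\ \ \text{in }\R^2,\qquad-\Delta\overline v+e^{\overline v}+\overline a\ge E+\delta\ \ \text{in }D_t.
\end{equation}

\medskip\noindent\textbf{Step 3.} We choose the vortex points. Define $R$ and $h$ by
\[
\kappa^2R^4=K,\qquad h^{-2}=R^2-E_\infty.
\]
Below, $o(1)$ refers to the limit $\kappa\to0$, and $C$ is independent of $\kappa$.

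Let $\Gamma=2\sqrt\pi\,\mathbb Z^2$. Let $\omega$ be the $\Gamma$-periodic solution of $\Delta\omega=4\pi\nu_\Gamma-1$ for which the smooth function $\rho=e^\omega$ has mean value $1$. We displace the lattice $h\Gamma$ by setting
\[
q_p=p+h^2X(p),\qquad Q=\{q_p:p\in h\Gamma\},\qquad P_0=R\,(Q\cap D_{2t}).
\]
For small $\kappa$ the points $q_p$ are distinct. By \eqref{choice},
\begin{equation}\label{count}
\kappa\,\#P_0=\frac{\sqrt K\,|D_{2t}|}{4\pi}+o(1)<c_*+\e.
\end{equation}
Define
\[
g_h(y)=\sum_{p\in h\Gamma}\ln\frac{|y-q_p|^2}{|y-p|^2},\qquad g(y)=-\frac1{2\pi}\int\frac{(y-y')\cdot X(y')}{|y-y'|^2}\,dy',
\]
and put $\omega_h=\omega(\cdot/h)+g_h-g$ and $\rho_h=e^{\omega_h}$. Since $\Delta g=-\operatorname{div}X$, we have
\begin{equation}\label{omega}
\Delta\omega_h=4\pi\nu_Q-R^2+E.
\end{equation}
We claim that
\begin{equation}\label{rho}
\|\rho_h-\rho(\cdot/h)\|_{L^\infty(\R^2)}=o(1),\qquad\int_{D_{2t}}\rho_h^{-1/2}\le C.
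\end{equation}

Let $p_0$ be a point of $h\Gamma$ nearest to $y$. For $p\ne p_0$ we have $|y-p|\ge\sqrt\pi h$, so the corresponding term of $g_h$ is
\[
-\frac{4\pi h^2}{2\pi}\,\frac{(y-p)\cdot X(p)}{|y-p|^2}+O\Big(\frac{h^4|X(p)|^2}{|y-p|^2}\Big).
\]
The errors add up to $O(h^2|\ln h|)$. The main terms form a Riemann sum for $g(y)$. It converges uniformly in $y$, since the terms with $|y-p|<r$ contribute $O(r)$. Therefore, uniformly in $y$,
\[
\rho_h(y)=(1+o(1))\,b_0\Big(\frac{y-p_0}h\Big)\frac{|y-q_{p_0}|^2}{h^2},\qquad\text{where }b_0(y)=\frac{\rho(y)}{|y|^2}.
\]
On the cell of $\Gamma$ centered at $0$, the function $b_0$ lies between two positive constants. As $|q_{p_0}-p_0|\le Ch^2$, the first part of \eqref{rho} follows. The integral of $\rho_h^{-1/2}$ over a cell of $h\Gamma$ is at most $Ch^2$, which gives the second part.

\medskip\noindent\textbf{Step 4.} We construct the barriers. To a pair $(v,a)$ we associate
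\begin{equation}\label{ansatz}
u(x)=\omega_h(y)+v(y)-2\ln R,\qquad A(x)=R^{-2}a(y),\qquad x=Ry.
\end{equation}
By \eqref{omega}, the two inequalities \eqref{sub} for the configuration $RQ$ become
\begin{equation}\label{scaled}
-\Delta v+\rho_he^v+a\le E,\qquad-\Delta a+\rho_he^va+KR^{-2}(a+\rho_he^v)\ge K.
\end{equation}
We remove the oscillation of $\rho_h$ with the usual corrector of periodic homogenization \cite{BLP}. Let $\chi$ be a $\Gamma$-periodic solution of $\Delta\chi=\rho-1$. For smooth $(v,a)$, set
\[
v_h=v+h^2\chi(y/h)\,e^v,\qquad a_h=a\big(1+h^2\chi(y/h)\,e^v\big).
\]
Then $\Delta v_h=\Delta v+(\rho(y/h)-1)e^v+O(h)$ and $\Delta a_h=\Delta a+(\rho(y/h)-1)e^va+O(h)$. Together with \eqref{rho}, this gives
\begin{align*}
-\Delta v_h+\rho_he^{v_h}+a_h&=-\Delta v+e^v+a+o(1),\\
-\Delta a_h+\rho_he^{v_h}a_h&=-\Delta a+e^va+o(1).
\end{align*}
The errors are uniform on $\R^2$ for $(\underline v,\underline a)$, and on compact subsets of $D_t$ for $(\overline v,\overline a)$.

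Let $\underline z$ and $\hat z$ be associated by \eqref{ansatz} with $(\underline v_h,\underline a_h)$ and $(\overline v_h,\overline a_h)$. By \eqref{strict}, \eqref{I2} and \eqref{scaled}, $\underline z$ is a subsolution for $RQ$, and hence for $P_0$, when $\kappa$ is small. It satisfies $\sup\underline u<0$ and $\inf\underline A>0$. We have $\hat u-\underline u=\xi+o(1)$, and $\xi$ is negative on an open set. So (B3) holds with a point $x_0\in RD\setminus RQ$.

For any fixed $t'\in(0,t)$ and small $\kappa$, the pair $\hat z$ satisfies (B1) with $O=RD_{t'}$. This follows from \eqref{strict} and \eqref{I3}, because $\{\overline a_h>0\}\subset D$.

\medskip\noindent\textbf{Step 5.} It remains to choose $t'$ so that (B2) holds with $O'=RD_{2t}$. We need a Keller-Osserman bound \cite{Ke,Os} that tolerates the zeros of $\rho_h$. Let $(u,A)$ be a solution as in (B2), and write it in the form \eqref{ansatz}. Then $v$ is smooth in $D_{2t}$, and since $a\ge0$,
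\[
\Delta v\ge\rho_he^v-\|E\|_\infty.
\]
Thus $f=e^{v/2}$ satisfies $\Delta f\ge\frac12\rho_hf^3-Cf$. Take $\vartheta\in C_c^\infty(D_{2t})$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $D_{3t/2}$. We multiply by $\vartheta^6$, integrate by parts, and apply H\"older's inequality:
\[
\int\rho_hf^3\vartheta^6\le C\int f\vartheta^2\le C\Big(\int\rho_hf^3\vartheta^6\Big)^{1/3}\Big(\int_{D_{2t}}\rho_h^{-1/2}\Big)^{2/3}.
\]
By \eqref{rho}, we conclude that $\int_{D_{3t/2}}e^{v/2}\le C$. Since $\Delta v\ge-C$, the mean value inequality and Jensen's inequality give $v\le C_1$ on $D_t$. The constant $C_1$ is independent of $\kappa$ and of the solution.

As $\overline v\to+\infty$ at $\partial D_t$, we can fix $t'\in(0,t)$ with $\overline v\ge C_1+1$ on $\partial D_{t'}$. Then for small $\kappa$ we have $\hat u-u=\overline v_h-v>0$ and $\hat A<0\le A$ on $\partial O$. So $P_0$ is bistable, and \eqref{count} finishes the proof.
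\end{proof}

\subsection{Bistable sets away from the (AH) limit}
When $\kappa$ is bounded below, a cruder construction is enough. The subsolution is a dilute lattice of vortices. The supersolution is a single large droplet in which the Higgs field is small, similar to the large flux vortices of \cite{BG}.

\begin{proposition}\label{crude}
For every $\kappa_0>0$ there is $\M_0$ such that for each $\kappa\ge\kappa_0$ there is a bistable set with at most $\M_0$ points.
\end{proposition}

\begin{proof}
We work in the variable $y=x/\sqrt k$ and write $r=|y|$. The numbers $c=1$ and $\delta=1/(4k)$ are admissible in Lemma \ref{low}. Let $\Gamma=2L\mathbb Z^2$ and $\underline u(y)=-1+\zeta_{\Gamma,L}(y)$. In the variable $y$, the hypothesis of Lemma \ref{low} reads $r_{\Gamma,L}\ge-\frac14e^{\underline u}$. The terms of $\zeta_{\Gamma,L}$ have disjoint supports, so this holds for a large absolute constant $L$. We obtain a subsolution $\underline z$ for $\Gamma$ with $\underline u\le-1$, $\inf\underline A>0$, and $\underline u(y_0)=-1$ at $y_0=(L,L)$.

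Let $b=\pi/L^2$. Let $\omega$ be the $\Gamma$-periodic solution of $\Delta\omega=4\pi\nu_\Gamma-b$ with $\max\omega=0$. For positive parameters $\theta,M,\sigma,R$, set
\[
\beta=\frac b4+M\frac{I_0(\theta r)}{I_0(\theta R)},\qquad\hat u=\omega+\frac{3b}{16}(r^2-R^2)-\frac M{\theta^2}\,\frac{I_0(\theta r)}{I_0(\theta R)}+\ln\sigma.
\]
Then
\begin{equation}\label{hatu}
\Delta\hat u=4\pi\nu_\Gamma-\beta,\qquad e^{\hat u}\le\sigma\ \ \text{for }r\le R,\qquad\beta>M\ \ \text{for }r\ge R.
\end{equation}

Consider the closed cells of $\Gamma$, centered at its points, that meet $\{r\le R+1\}$. Let $O$ be the interior of their union, and let $P_0=\Gamma\cap O$. On $\partial O$ we have $\omega\ge-C$ and $R+1\le r\le R+1+3L$. Hence $\hat u\ge\frac{3b}8R-C(\theta,M,\sigma)$ there. For large $R$ we therefore have
\begin{equation}\label{bdry}
\hat u>0\ \ \text{on }\partial O,\qquad\hat u(y_0)<-1.
\end{equation}
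One value of $R$ serves for all $(\theta,M,\sigma)$ in a compact subset of $(0,\infty)^3$.

It suffices to find a smooth function $\hat n=1-\hat A>0$ with $\hat n>1$ on $\partial O$ and
\begin{equation}\label{need}
k(\hat n-e^{\hat u})\le\beta\ \ \text{in }O,\qquad\Delta\hat n\le k\kappa^2\hat n-k^2e^{\hat u}\ \ \text{in }O\cap\{\hat n<1\}.
\end{equation}
Indeed, \eqref{hatu} and \eqref{need} imply (B1), while \eqref{bdry} and $\hat n>1$ on $\partial O$ give (B2) and (B3).

\medskip\noindent\textbf{Case 1.} $\kappa$ is large.
Take $\theta=1$, $M=2$, $\sigma=b/8$, and fix $R$ satisfying \eqref{bdry}. Let $\hat n=e^{\hat u}+\beta/k$. Then $\hat n>1$ on $\partial O$, and the first inequality in \eqref{need} is an equality. Where $\hat n<1$, we have $e^{\hat u}\le\beta/2$ by \eqref{hatu}. So for $\kappa\ge1$ we get there
\[
k\kappa^2\hat n-k^2e^{\hat u}=\kappa^2\beta-ke^{\hat u}\ge\frac b8(\kappa^2-1).
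\]
On the other hand, $\Delta\hat n$ is bounded on $\overline O$ independently of $\kappa$. Hence \eqref{need} holds for all $\kappa\ge\kappa_1$, where $\kappa_1$ is an absolute constant.

\medskip\noindent\textbf{Case 2.} $\kappa_0\le\kappa\le\kappa_1$.
Take $\theta=\kappa\sqrt k$, $M=k$, $\sigma=\kappa^2b/(4k^2)$, and $\hat n=\beta/k$. The first inequality in \eqref{need} is clear, and $\hat n>1$ for $r\ge R$. For $r\le R$,
\[
\Delta\hat n=k\kappa^2\hat n-\frac{\kappa^2b}4\le k\kappa^2\hat n-k^2e^{\hat u}.
\]
The parameters stay in a compact set, so $R$ can be chosen depending only on $\kappa_0$.

\medskip
In both cases $\#P_0$ is bounded in terms of $\kappa_0$.
\end{proof}

\noindent{\bf Completion of the proof of Theorems \ref{thm3} and \ref{thm1}.}
Given $\e$, take $\kappa_0$ from Proposition \ref{sharp}, and let $\M_\e$ be the number $\M_0$ of Proposition \ref{crude}. Then for every $\kappa>0$ there is a bistable set $P_0$ with $\#P_0\le\M_1$. We apply Proposition \ref{glue} with
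\[
\#\mathcal T=\lfloor\M/\M_1\rfloor,\qquad\#\mathcal T'=\M-\#\mathcal T\cdot\#P_0.
\]
The configuration consists of $\M$ distinct points, and the $2^{\#\mathcal T}$ solutions $z_S$ are topological. This proves Theorem \ref{thm3}.

Theorem \ref{thm1}-(ii) is the case $\M\ge\M_1$. After increasing $\M_\e$, the inequality $\kappa\M\le c_*-\e$ implies \eqref{cond} for $\M\ge\M_\e$. So Theorem \ref{thm1}-(i) follows from Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec5}

After the change of scale in Section \ref{sec1}, we deal with \eqref{main} on the torus $\Omega_\lambda=\kappa\lambda\,\Omega$.

\medskip\noindent{\bf Proof of (i).}
We follow the blow up argument used for the (CS) equation in \cite{C,T,HL}. Suppose that along a sequence $\lambda_n\to\infty$ there are two different solutions $(u_{i,n},A_{i,n})$, $i=1,2$, which belong to topological families and have the same configuration $P_n$.

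The sets $\{A_{i,n}>\kappa^2\sqrt\M\}$ fill a vanishing fraction of $\Omega_{\lambda_n}$. On a flat torus, every set that fills a small enough fraction satisfies the Euclidean isoperimetric inequality \cite{HHM}, and this statement is invariant under dilation. So Lemma \ref{apriori} applies for large $n$. As in \eqref{small}, we get $A_{i,n}\le\frac12$, and the bounds of Lemma \ref{compact} hold uniformly in $n$.

Let $\phi_n=u_{1,n}-u_{2,n}$ and $\psi_n=A_{2,n}-A_{1,n}$. Translate the torus so that $|\phi_n|+|\psi_n|$ attains its maximum $d_n>0$ at the origin. Along a subsequence, the points of $P_n$ that stay bounded converge to a configuration $P'$ of at most $\M$ points. By Lemma \ref{compact}, both sequences of solutions converge locally to topological solutions in $\R^2$ for $P'$.

If $P'$ is not empty, the two limits are equal and nondegenerate by Theorem \ref{thm2}-(ii). If $P'$ is empty, both limits are $(0,0)$ by Lemma \ref{compact}, and this solution is nondegenerate by \eqref{Z}. On the other hand, \eqref{diff} and elliptic estimates show that a subsequence of $(\phi_n,\psi_n)/d_n$ converges locally uniformly to a bounded solution of \eqref{lin} with $|\phi(0)|+|\psi(0)|=1$. This is a contradiction. \qed

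\medskip\noindent{\bf Proof of (ii).}
Take the finite sets $\mathcal T$ and $\mathcal T'$ from the proof of Theorem \ref{thm3}. Extend them, and each $S\subset\mathcal T$, periodically with respect to the period lattice of $\Omega_\lambda$. For large $\lambda$ the extended sets are still $3\varrho$-separated. Proposition \ref{glue} then gives $2^{\lfloor\M/\M_1\rfloor}$ distinct solutions on $\Omega_\lambda$ with the same $\M$ vortex points. In the original variables these points converge to a single point of $\Omega$. By the decay estimate in Proposition \ref{glue}, $(u,N/\lambda)\to(0,1)$ locally uniformly away from that point. So all these families are topological. \qed

\begin{thebibliography}{99}
\bibitem{AKL} W. Ao, O. Kwon, Y. Lee, Periodic Maxwell-Chern-Simons vortices with concentrating property, arXiv:1907.03559 (2019).
\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, Asymptotic Analysis for Periodic Structures, North-Holland, Amsterdam (1978).
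\bibitem{BG} S. Bolognesi, S.B. Gudnason, A note on Chern-Simons solitons -- a type III vortex from the wall vortex, arXiv:0711.3803 (2007).
\bibitem{Br} S.B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, Comm. Math. Phys. 135, 1-17 (1990).
\bibitem{CaY} L.A. Caffarelli, Y. Yang, Vortex condensation in the Chern-Simons Higgs model: an existence theorem, Comm. Math. Phys. 168, 321-336 (1995).
\bibitem{ChK} D. Chae, N. Kim, Topological multivortex solutions of the self-dual Maxwell-Chern-Simons-Higgs system, J. Differential Equations 134, 154-182 (1997).
\bibitem{CC} Z.-Y. Chen, J.-L. Chern, Uniqueness of topological multivortex solutions in the Maxwell-Chern-Simons model, J. Funct. Anal. 270, 2073-2125 (2016).
\bibitem{C} K. Choe, Uniqueness of the topological multivortex solution in the self-dual Chern-Simons theory, J. Math. Phys. 46, 012305 (2005).
\bibitem{FS} S.P. Flood, J.M. Speight, Chern-Simons deformation of vortices on compact domains, arXiv:1708.05348 (2017).
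\bibitem{HKP} J. Hong, Y. Kim, P.Y. Pac, Multivortex solutions of the Abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64, 2230-2233 (1990).
\bibitem{HHM} H. Howards, M. Hutchings, F. Morgan, The isoperimetric problem on surfaces, Amer. Math. Monthly 106, 430-439 (1999).
\bibitem{HL} G. Huang, C.-S. Lin, Uniqueness of topological solutions of self-dual Chern-Simons equation with collapsing vortices, arXiv:1412.8317 (2014).
\bibitem{JW} R. Jackiw, E.J. Weinberg, Self-dual Chern-Simons vortices, Phys. Rev. Lett. 64, 2234-2237 (1990).
\bibitem{JT} A. Jaffe, C.H. Taubes, Vortices and Monopoles, Birkh\"auser, Boston (1980).
\bibitem{Ka} T. Kato, Schr\"odinger operators with singular potentials, Israel J. Math. 13, 135-148 (1972).
\bibitem{Ke} J.B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10, 503-510 (1957).
\bibitem{LLM} C. Lee, K. Lee, H. Min, Self-dual Maxwell-Chern-Simons solitons, Phys. Lett. B 252, 79-83 (1990).
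\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7, 1641-1647 (1957).
\bibitem{R} T. Ricciardi, Asymptotics for Maxwell-Chern-Simons multivortices, Nonlinear Anal. 50, 1093-1106 (2002).
\bibitem{RT} T. Ricciardi, G. Tarantello, Vortices in the Maxwell-Chern-Simons theory, Comm. Pure Appl. Math. 53, 811-851 (2000).
\bibitem{Tal} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3, 697-718 (1976).
\bibitem{T} G. Tarantello, Uniqueness of selfdual periodic Chern-Simons vortices of topological-type, Calc. Var. Partial Differential Equations 29, 191-217 (2007).
\bibitem{Ta} C.H. Taubes, Arbitrary $N$-vortex solutions to the first order Ginzburg-Landau equations, Comm. Math. Phys. 72, 277-292 (1980).
\end{thebibliography}
\end{document}
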